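\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[Proposition]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\HH}{\widetilde H}
\newenvironment{proofof}[1]{\medskip\noindent{\sf Proof of #1.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[Multigraded Segre products]{Multigraded Segre products of posets,\\ with applications to Koszul semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

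\begin{abstract}
We extend the theorem of Bj\"orner and Welker on Segre products of Cohen-Macaulay posets to weights that take values in $\NN^r$ and need not be strict. For $r=1$ we determine exactly which weights preserve the Cohen-Macaulay property. For affine semigroups and for commutative Koszul algebras no condition on the weights is needed.

As an application we show that the Koszul property of an affine semigroup ring depends on the characteristic, does not imply that the semigroup is homotopically Cohen-Macaulay, and is undecidable over $\QQ$. These results answer three of the problems posed by Bj\"orner and Welker.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We study when the pullback of two Cohen-Macaulay posets is Cohen-Macaulay. Bj\"orner and Welker \cite[Theorem 1]{BW} proved this for pullbacks over the chain $\NN$, when one map is the rank function and the other is strict. They showed by example that strictness cannot simply be omitted, and they asked for a bigraded theorem. Here the base is $\NN^r$ and the second map need not be strict.

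Our poset results have two versions. In the first, ``CM'' means Cohen-Macaulay over a field $k$ and ``$m$-connected'' means that $\HH_i(\,\cdot\,;k)=0$ for $i\le m$. In the second, ``CM'' means homotopically Cohen-Macaulay and ``$m$-connected'' has its usual meaning. Unless we specify one version, both are asserted. Standard definitions are recalled in Section \ref{tools}.

\medskip
\noindent{\sf Segre products of posets:}
A {\em weight} on a graded poset $Q$ is a poset map $g=(g_1,\dots,g_r):Q\to\NN^r$. It is a {\em multirank} if it increases by a unit vector along every cover relation. Write $\ell(x,y)=\rk y-\rk x$. We call $g$ {\em admissible} if
$$(x,y)_j:=\{z\in(x,y)\mid g_j(z)>g_j(x)\}$$
is $(\ell(x,y)-3)$-connected whenever $x<y$ and $g_j(x)<g_j(y)$. For weights $f$ on $P$ and $g$ on $Q$, the {\em Segre product} is the induced subposet
$$P\circ Q=\{(p,q)\in P\times Q\mid f(p)=g(q)\}.$$

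\begin{Theorem}\label{main}
Let $P$ and $Q$ be graded CM posets. Let $f:P\to\NN^r$ be an admissible multirank and $g:Q\to\NN^r$ an admissible weight, with $f(\hat0)=g(\hat0)$ and $f(\hat1)=g(\hat1)$. Then $P\circ Q$ is a graded CM poset of the same rank as $Q$.
\end{Theorem}

A strict map from a CM poset to $\NN$ is admissible, since then $(x,y)_1=(x,y)$. So after adjoining bottom and top elements we recover \cite[Theorem 1]{BW}. Neither admissibility hypothesis can be dropped, even for strict maps to $\NN^2$ (Example \ref{counter}). In the original setting $r=1$, $f=\rk$, we also find the optimal hypothesis on $g$.

\begin{Theorem}\label{exact}
Let $Q$ be a graded poset and $g:Q\to\NN$ a poset map with $g(\hat0)=0$ and $g(\hat1)=n$. The following are equivalent:
\begin{itemize}
\item[(i)] $P\circ Q$ is CM for every graded CM poset $P$ of rank $n$;
\item[(ii)] $Q$ is CM, and for all $x<y$ in $Q$ and all nonempty sets $T$ of integers strictly between $g(x)$ and $g(y)$, the complex $D_T(x,y)$ of chains $C\subseteq(x,y)$ with $T\not\subseteq g(C)$ satisfies $\HH_i(D_T(x,y))=0$ for $i\le\ell(x,y)-4$.
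\end{itemize}
Homology has coefficients in $k$ in the first version and in $\ZZ$ in the second.
\end{Theorem}

\noindent{\sf Affine semigroups and Koszul algebras:}
Let $\La$ and $\Ga$ be homogeneous affine semigroups, ordered by divisibility. Such a semigroup is called CM if all its intervals are. Let $f:\La\to\NN^r$ and $g:\Ga\to\NN^r$ be additive maps, where $f$ sends each generator to a unit vector. Put $\La\circ\Ga=\{(\la,\gamma)\mid f(\la)=g(\gamma)\}$. For CM semigroups admissibility turns out to be automatic.

\begin{Theorem}\label{semigroup}
{\rm(a)} If $\La$ and $\Ga$ are CM, then so is $\La\circ\Ga$, for every $g$.

{\rm(b)} For every $\La$, CM or not, there is an $s$ such that $\La\circ\Ga$ is CM whenever $\Ga$ is CM and $g(\gamma)\ge(s,\dots,s)$ for all generators $\gamma$ of $\Ga$.
\end{Theorem}

Next let $A$ be a commutative $\NN^r$-graded $k$-algebra generated by finitely many elements whose degrees are unit vectors. Let $B$ be a commutative standard graded $k$-algebra with an arbitrary compatible $\NN^r$-grading, called the weight. Put $A\circ B=\bigoplus_{a\in\NN^r}A_a\otimes_kB_a$, graded by the standard degree of the second factor. Define $M\circ N$ in the same way for finitely generated modules $M$ over $A$ and $N$ over $B$ that carry the same gradings, with multidegrees and weights in $\NN^r$.

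\begin{Theorem}\label{ring}
If $A$ and $B$ are Koszul, then $A\circ B$ is Koszul, and
$$\reg_{A\circ B}(M\circ N)\le\reg_AM+\reg_BN.$$
\end{Theorem}

Theorems \ref{main}, \ref{semigroup} and \ref{ring} answer the questions in Problems (3) and (4) of \cite[Section 5]{BW}. Besides \cite{BW}, the closest earlier work is Blum's theorem on diagonal subalgebras \cite{Bl}. This is the case $B=k[t]$, and our induction is modelled on his. Ordinary Segre products of rings were treated in \cite{BF}. For $\Ga=\NN$, the field version of Theorem \ref{semigroup}(b) goes back to \cite{CHTV}. The algebras $A\circ B$ include toric fiber products of codimension zero and nested configurations, for which preservation of quadratic Gr\"obner bases is known \cite{Su,AHOT,Sh}. In another direction, Segre powers preserve EL-shellability \cite{LS}.

\medskip
\noindent{\sf Dependence on the field:}
Problem (2) of \cite{BW} asks whether the various Cohen-Macaulay properties really differ for affine semigroups, and whether the sets of good and bad characteristics can be infinite. We answer this using the module form of Theorem \ref{ring}.

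\begin{Theorem}\label{matrices}
From two integer $n\times n$ matrices $M_1,M_2$ one can compute a homogeneous affine semigroup $\La$ with the following property. For every field $k$, the ring $k[\La]$ is Koszul if and only if every product $M_{i_1}\cdots M_{i_h}$ has upper left entry nonzero in $k$.
\end{Theorem}

\begin{Corollary}\label{fields}
{\rm(a)} For each of the following conditions there is a homogeneous affine semigroup that is Cohen-Macaulay over $k$ exactly when the condition holds:
\begin{itemize}
\item $\operatorname{char}k$ lies outside a prescribed finite set of primes;
\item $\operatorname{char}k=0$;
\item $\operatorname{char}k=0$ or $\operatorname{char}k\equiv3\pmod4$.
\end{itemize}

{\rm(b)} No algorithm decides, from the generators of $\La$, whether $\QQ[\La]$ is Koszul.

{\rm(c)} Some homogeneous affine semigroup is Cohen-Macaulay over every field but not homotopically Cohen-Macaulay.
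\end{Corollary}

Outside the class of affine semigroup rings, algebras that fail to be Koszul at a prescribed finite set of primes were constructed by D'Al\`i and Venturello \cite{DV}. The idea of encoding arithmetic in an infinite resolution appears in the work of Anick \cite{An} and Roos \cite{Ro}.

\section{Tools from poset topology}\label{tools}

Apart from semigroups and $\NN^r$, posets are finite. We identify a poset $X$ with its order complex $\De(X)$. A poset is {\em graded} if it has a least element $\hat0$, a greatest element $\hat1$, and all maximal chains have the same length. We write $\bar X=X\setminus\{\hat0,\hat1\}$. Put
$$\kappa(X)=\sup\{m\ge0\mid X\text{ is $(m-2)$-connected}\}.$$
Thus $\kappa(\emptyset)=0$, and $\kappa(X)\ge1$ if $X\neq\emptyset$. Joins satisfy $\kappa(X*Y)\ge\kappa(X)+\kappa(Y)$, and $\kappa$ does not decrease on passing to a retract. A graded poset is CM if and only if $\kappa((x,y))\ge\ell(x,y)-1$ for all $x<y$. Admissibility is the same inequality for $(x,y)_j$. Over a field it says that certain ideals of the incidence algebra have linear resolutions; compare \cite{RS}.

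We use three standard facts, see \cite{Bj,Q}. Comparable poset maps are homotopic. A poset map $\varphi:X\to Y$ is a homotopy equivalence if all fibers $\varphi^{-1}(Y_{\le y})$ are contractible (Quillen's lemma). If $P$ is CM and $S$ is a set of ranks, then the rank-selected subposet $P_S$ is $(|S|-2)$-connected.

Our main tool is a known refinement of Quillen's lemma (compare \cite{Q,BWW}). We need both implications, so we include the proof.

\begin{Lemma}\label{fiber}
Let $\varphi:X\to Y$ be a poset map such that
$$\kappa(Y_{<y})+\kappa(\varphi^{-1}(Y_{\ge y}))\ge m\qquad\text{for all }y\in Y.$$
Then $\kappa(X)\ge m$ if and only if $\kappa(Y)\ge m$. The same holds with all orders reversed.
\end{Lemma}

\begin{proof}
We may assume that $m$ is an integer. Order $X\sqcup Y$ by adding the relations $y<x$ for $y\le\varphi(x)$. This poset deformation retracts to $Y$ via $\varphi$. It is obtained from $X$ by inserting the elements of $Y$ along a linear extension. Inserting $y$ attaches a cone over the $(m-2)$-connected complex $Y_{<y}*\varphi^{-1}(Y_{\ge y})$. This does not change homotopy (resp.\ homology) in dimensions $\le m-2$.
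\end{proof}

\section{Proofs and comments}\label{proofs}

We prove Theorem \ref{main} together with a variant needed for Theorem \ref{semigroup}(b).

\begin{Proposition}\label{both}
Let $P$ and $Q$ be graded posets, with $Q$ CM. Let $f$ be a multirank on $P$ and $g$ a weight on $Q$, with $f(\hat0)=g(\hat0)$ and $f(\hat1)=g(\hat1)$. Assume one of the following:
\begin{itemize}
\item[(a)] $f$ and $g$ are admissible;
\item[(b)] for some integer $s\ge1$, every cover relation of $Q$ increases every $g_j$ by at least $s$, and $\kappa((x,z)_j)\ge(\ell(x,z)-1)/s$ whenever $x<z$ in $P$ and $f_j(x)<f_j(z)$.
\end{itemize}
Then $R=P\circ Q$ is a graded CM poset of the same rank as $Q$.
\end{Proposition}

\begin{proof}
Note that $g$ is admissible in both cases. For an arbitrary pair $(x,y)\in P\times Q$ put
$$U(x,y)=\{(p,q)\in R\setminus\{(\hat1,\hat1)\}\mid p\ge x,\ q\ge y\}.$$
Let $a_i=\max(f_i(x)-g_i(y),0)$. Define $\delta(x,y)=\sum_ia_i$ in case (a), and $\delta(x,y)=\max_i\lceil a_i/s\rceil$ in case (b). We claim that
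\begin{equation}\label{claim}
\kappa(U(x,y))\ge\ell(y,\hat1)-\delta(x,y).
\end{equation}
The proof is by downward induction in $P\times Q$.

{\em Case 1: $f(x)=g(y)$.} If $y=\hat1$, the right side of \eqref{claim} is $0$. Otherwise $(x,y)$ is the least element of $U(x,y)$, which is therefore contractible.

{\em Case 2: $f_j(x)<g_j(y)$ for some $j$.} The first projection maps $U(x,y)$ to $Y=\{z\in P\mid z>x,\ f_j(z)>f_j(x)\}$. This poset contains $\hat1$, so it is contractible. For $z\in Y$ we have $Y_{<z}=(x,z)_j$, and the preimage of $Y_{\ge z}$ is $U(z,y)$. Write $f(z)=f(x)+e_j+u$, where $u\in\NN^r$ has coordinate sum $\ell(x,z)-1$. Adding $e_j$ to $f(x)$ changes none of the $a_i$. Hence, under either hypothesis,
$$\delta(z,y)\le\delta(x,y)+\kappa((x,z)_j).$$
By induction, $\kappa(Y_{<z})+\kappa(U(z,y))\ge\ell(y,\hat1)-\delta(x,y)$. Now Lemma \ref{fiber} gives \eqref{claim}.

{\em Case 3: $f_j(x)>g_j(y)$ for some $j$.} The second projection maps $U(x,y)$ to $Y=\{z\in Q\mid z>y,\ g_j(z)>g_j(y)\}$, which again contains $\hat1$. The preimage of $Y_{\ge z}$ is $U(x,z)$, and $\delta(x,z)\le\delta(x,y)-1$ under either hypothesis. Since $g$ is admissible,
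$$\kappa(Y_{<z})+\kappa(U(x,z))\ge(\ell(y,z)-1)+(\ell(z,\hat1)-\delta(x,y)+1).$$
Lemma \ref{fiber} gives \eqref{claim} once more.

Since $f$ is strict, so is the projection $R\to Q$. It maps $\bar R$ to $Y=Q\setminus\{\hat0\}$, and the preimage of $Y_{\ge z}$ is $U(\hat0,z)$. As $\delta(\hat0,z)=0$ and $Q$ is CM,
$$\kappa(Y_{<z})+\kappa(U(\hat0,z))\ge\ell(\hat0,z)-1+\ell(z,\hat1)=\rk Q-1.$$
Thus $\kappa(\bar R)\ge\rk Q-1$. Every interval $[(p,q),(p',q')]$ of $R$ equals $[p,p']\circ[q,q']$, and the hypotheses pass to intervals. So the corresponding open interval has $\kappa\ge\ell(q,q')-1$. In particular it is nonempty if $\ell(q,q')\ge2$. Hence $R\to Q$ preserves cover relations, and $R$ is graded and CM.
\end{proof}

Theorem \ref{main} is case (a). Its proof did not use rank selection, unlike the proof in \cite{BW}.

\begin{ex}\label{counter}
Give the Boolean lattice $B_3$ the multirank $F\mapsto(|F\cap\{1,2\}|,|F\cap\{3\}|)$. It is admissible, for instance by Proposition \ref{retract} below. Give a chain $C$ with four elements the multiranks $(0,0),(1,0),(1,1),(2,1)$. The proper part of $B_3\circ C$ consists of the two disjoint edges $\{1\}<\{1,3\}$ and $\{2\}<\{2,3\}$, so it is not CM. Either factor can play the role of $P$. Hence both admissibility hypotheses in Theorem \ref{main} are needed.
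\end{ex}

\begin{proofof}{Theorem \ref{exact}}
Call a graded poset $K$ {\em complete} if any two elements of different rank are comparable. Complete posets are CM. We first describe the proper part $X$ of $K\circ Q$, for $K$ complete of rank $n$. Put $\ell=\rk Q$ and $D_T=D_T(\hat0,\hat1)$.

Each maximal chain $m=(m_0,\dots,m_n)$ of $K$ gives a copy $X_m$ of $\De(\bar Q)$ in $X$, via $q\mapsto(m_{g(q)},q)$. These copies cover $X$. Fix a maximal chain $m^0$, let $T(m)$ be the set of ranks where $m$ differs from $m^0$, and list the chains by increasing $|T(m)|$. The face of $X_m$ over a chain $C$ lies in $X_{m'}$ exactly when $m'$ agrees with $m$ on $g(C)$. An earlier such $m'$ exists exactly when $T(m)\not\subseteq g(C)$. So $X$ is built from $X_{m^0}$ by attaching each further $X_m$ along a copy of $D_{T(m)}$.

Suppose that $Q$ is CM and that all $D_T$ used up to some stage satisfy (ii). By Mayer--Vietoris, the union at that stage has $\HH_i=0$ for $i\le\ell-3$. In the homotopy version with $\ell\ge4$ these $D_T$ are connected, so the union is simply connected by van Kampen's theorem. By the Hurewicz theorem, in both versions the union has $\kappa\ge\ell-1$.

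(i) $\Rightarrow$ (ii). Taking $P$ to be a chain shows that $Q$ is CM. For given $x<y$ we use induction on $|T|$. Let $P$ be complete, with two elements of each rank in $T$ and one of every other rank. Apply the description above to the open interval $X$ of $P\circ Q$ over $(x,y)$. The last copy $X_m$ is attached along $D_T(x,y)$ to the union $X'$ of the others, which involve only proper subsets of $T$. Thus $X$, $X'$ and $X_m$ all have $\kappa\ge\ell(x,y)-1$. The exact sequence
$$\HH_{i+1}(X)\to\HH_i(D_T(x,y))\to\HH_i(X')\oplus\HH_i(X_m)$$
gives the required vanishing.

(ii) $\Rightarrow$ (i). Condition (ii) passes to intervals. So, as in Proposition \ref{both}, it suffices to show $\kappa(\bar R)\ge\ell-1$ for $R=P\circ Q$. For a nonempty chain $C$ of $\bar Q$ let $R_C$ be its preimage in $R$. The complexes $R_C$ cover $\bar R$, and $R_C\cap R_{C'}=R_{C\cap C'}$. The projection $R_C\to P_{g(C)}$ is a homotopy equivalence. Indeed, the fiber below $p$ has the greatest element $(p,q)$, where $q$ is the largest element of $C$ with $g(q)=\rk p$. The projection and homotopy lemmas for diagrams of spaces \cite{WZZ} now give
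\begin{equation}\label{hocolim}
\overline{P\circ Q}\simeq\operatorname{hocolim}_CP_{g(C)}.
\end{equation}

Let $K$ be the complete poset with the same elements and ranks as $P$. Each $P_S$ is $(|S|-2)$-connected. Hence the identity of $\De(P)$ extends, one simplex at a time, to a continuous map $\De(K)\to\De(P)$ carrying $K_S$ into $P_S$ for every $S$. This makes the homotopy colimit \eqref{hocolim} a retract of the one for $K$. Over $k$, the same construction gives a chain map, and hence a retraction of the double complexes that compute the homology of the two homotopy colimits. In both versions, $\kappa(\overline{P\circ Q})\ge\kappa(\overline{K\circ Q})\ge\ell-1$.
\end{proofof}

\section{Affine semigroup rings}\label{rings}

A {\em homogeneous affine semigroup} is a submonoid $\La$ of a lattice, generated by finitely many elements on which some linear form $\rk$ takes the value $1$. It is ordered by $\mu\le\la$ if $\la-\mu\in\La$, so that $[\mu,\la]\cong[0,\la-\mu]$. By \cite{PRS}, $k[\La]$ is Koszul if and only if $\La$ is Cohen-Macaulay over $k$.

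\medskip
\noindent{\sf Weights on semigroups:}
The next result is a topological form of Herzog's theorem on algebra retracts \cite{He}. It shows that additive weights are admissible on the intervals of a CM semigroup.

\begin{Proposition}\label{retract}
Let $w:\La\to\NN$ be additive and $w(\la)>0$. Then the order complex of $F(\la)=\{\mu\in(0,\la)\mid w(\mu)>0\}$ is a retract of that of $(0,\la)$.
\end{Proposition}

\begin{proof}
Starting from $F(\la)$, insert the elements $\mu\in(0,\la)$ with $w(\mu)=0$ by increasing rank. Let $X$ be the poset just before $\mu$ is inserted, and put $\nu=\la-\mu$. The insertion attaches a cone over
$$L=(0,\mu)\cup(\mu+F(\nu)).$$
It suffices to show that the inclusion $L\to X$ factors through a contractible poset. It then extends over the cone, and $X\cup\{\mu\}$ retracts to $X$. Let
$$Z=\bigl([0,\mu]\times(F(\nu)\cup\{0,\nu\})\bigr)\setminus\{(0,0),(\mu,0),(\mu,\nu)\},$$
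where the three deleted items are ordered pairs. Addition is a poset map $Z\to X$. The inclusion of $L$ factors through it, by $\alpha\mapsto(\alpha,0)$ for $\alpha<\mu$ and $\mu+\beta\mapsto(\mu,\beta)$.

The subposet $Z'=\{(\alpha,\beta)\in Z\mid\alpha\ne\mu\}$ is contractible, via $(\alpha,\beta)\le(\alpha,\nu)\ge(0,\nu)$. For $(\mu,\beta)\in Z$, the part of $Z'$ below $(\mu,\beta)$ is contractible, via $(\alpha,\beta')\le(\alpha,\beta)\ge(0,\beta)$. By Quillen's lemma $Z\simeq Z'$.
\end{proof}

We also need a connectivity bound for arbitrary $\La$. Such bounds were obtained by Hersh and Welker \cite{HW} with discrete Morse theory. We give a short proof of what we use.

\begin{Lemma}\label{rate}
There is an integer $s\ge1$ such that $\kappa((0,\la))\ge(\rk\la-1)/s$ for all nonzero $\la\in\La$.
\end{Lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be the generators and put $\alpha_G=\sum_{i\in G}\alpha_i$. Let $X_\la$ be the poset of nonempty $G\subseteq[m]$ with $\alpha_G\le\la$. For fixed $i$ and $G$, the semigroup ideals $\{\nu\in\La\mid\nu+t\alpha_i\ge\alpha_G\}$ increase with $t$. Since $k[\La]$ is Noetherian, there is a $t_0\ge1$ such that all of them are constant for $t\ge t_0$. Put $s=mt_0$. If $\rk\la>s$, then $\la=\nu+(t_0+1)\alpha_i$ for some $i$ and some $\nu\in\La$. So $\alpha_G\le\la$ implies $\alpha_G\le\la-\alpha_i$. Hence $X_\la$ is the face poset of a cone with apex $i$.

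Now use induction on $\rk\la$. For $\rk\la\le s$ the bound only says that $(0,\la)\neq\emptyset$ when $\rk\la\ge2$. For $\rk\la>s$ consider the map $X_\la\to(0,\la)$, $G\mapsto\alpha_G$. Its fiber below $\mu$ is $X_\mu$, which is contractible if $\rk\mu>s$. If $\rk\mu\le s$, then
$$\kappa(X_\mu)+\kappa((\mu,\la))\ge1+(\rk\la-s-1)/s=(\rk\la-1)/s.$$
Since $X_\la$ is contractible, Lemma \ref{fiber} completes the proof.
\end{proof}

\begin{proofof}{Theorem \ref{semigroup}}
Let $(\la,\gamma)\in\La\circ\Ga$ and write $\gamma$ as a sum of generators $\gamma_i$. The generators in a decomposition of $\la$ can be grouped into sums $\la_i$ with $f(\la_i)=g(\gamma_i)$. So $\La\circ\Ga$ is homogeneous, with $\rk(\la,\gamma)=\rk\gamma$. Its interval below $(\la,\gamma)$ is $[0,\la]\circ[0,\gamma]$.

By Proposition \ref{retract}, applied to the coordinates of $f$ and $g$, each poset $(x,y)_j$ occurring in Proposition \ref{both} is a retract of $(x,y)$. Thus (a) follows from Proposition \ref{both}(a). Likewise (b) follows from Proposition \ref{both}(b), with $s$ from Lemma \ref{rate}.
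\end{proofof}

Free semigroups are the only homogeneous bases for which Theorem \ref{semigroup}(a) can hold. Suppose that $\Sigma$ has $m$ generators and is not free. Take distinct $u,v\in\NN^m$ of least degree with the same image in $\Sigma$. In the pullback of $\NN^m\to\Sigma\leftarrow\NN^m$, the pairs $(u,v)$ and $(v,u)$ are irreducible. Their sum is also a sum of at least four irreducibles $(e_i,e_i)$, so the interval below it is not pure.

\medskip
\noindent{\sf Koszul algebras:}
For a graded module $E$ over a standard graded algebra $C$, let $t_i(E)$ be the top degree of $\Tor_i^C(E,k)$, and let $\reg_CE=\sup_i(t_i(E)-i)$. Thus $C$ is Koszul when $\reg_Ck=0$. An exact sequence $\cdots\to E_1\to E_0\to E\to0$ gives
\begin{equation}\label{tor}
t_i(E)\le\max_{0\le h\le i}t_{i-h}(E_h).
\end{equation}
We use the following known facts about commutative standard graded algebras.

\begin{Proposition}\label{known}
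{\rm(i)} \cite{He}, \cite[Proposition 1.4]{OHH}. If $C$ is Koszul, then the kernel of a graded retraction of $C$ onto a subalgebra is generated in degree $1$ and has a linear resolution.

{\rm(ii)} \cite[Chapter 2, \S5]{PP}. If $C\to C'$ is a finite graded homomorphism, $C$ is Koszul and $\reg_CC'\le1$, then $C'$ is Koszul.

{\rm(iii)} {\rm(Nagata, Shamash; the graded form of \cite[Proposition 3.3.5]{Av}.)} Let $E$ be a finitely generated graded $C$-module, and let $q$ be a nonzerodivisor of $C$. Assume that $q$ is a linear form in $\operatorname{Ann}E$ or a quadratic form in $C_1\cdot\operatorname{Ann}E$. Then $\reg_{C/(q)}E=\reg_CE$.
\end{Proposition}

\begin{proofof}{Theorem \ref{ring}}
The algebra $A\circ B$ is standard graded because $A_aA_b=A_{a+b}$. Let $\mathfrak a_j\subseteq A$ and $\mathfrak b_j\subseteq B$ be the ideals spanned by the elements whose multidegree, resp.\ weight, has positive $j$-th coordinate. They are kernels of retractions. By Proposition \ref{known}(i), the $h$-th module in the minimal resolution of either ideal has its basis in degree $h+1$. The multidegrees, resp.\ weights, of these basis elements have positive $j$-th coordinate.

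For $a,b\in\NN^r$ put $U(a,b)=\bigoplus_cA_{c-a}\otimes B_{c-b}$, graded by the degree in $B$. Put $\delta(a,b)=\sum_j\max(a_j-b_j,0)$. We claim that over $A\circ B$
$$t_i(U(a,b))\le i+\delta(a,b).$$
We use lexicographic induction on $(i,\delta(a,b),\delta(b,a))$. If $a=b$, then $U(a,b)=A\circ B$.

If $a_j<b_j$, then replacing $A$ by $\mathfrak a_j$ does not change $U(a,b)$. Resolving $\mathfrak a_j$ gives a resolution of $U(a,b)$ whose $h$-th term is a sum of modules $U(a+u,b)$, with $|u|=h+1$ and $u_j\ge1$. Here $\delta(a+u,b)\le\delta(a,b)+h$, and for $h=0$ also $\delta(b,a+u)<\delta(b,a)$. So induction and \eqref{tor} give the claim.

If $a_j>b_j$, we replace $B$ by $\mathfrak b_j$ and resolve it. The $h$-th term is now a sum of modules $U(a,b+v)(-h-1)$ with $v_j\ge1$. Since $\delta(a,b+v)\le\delta(a,b)-1$, the claim follows in the same way.

Finally, tensor the minimal resolutions of $M$ and $N$ over $k$, and keep the part where multidegree equals weight. This resolves $M\circ N$. Its $h$-th term is a sum of modules $U(a,b)(-e)$ with $|a|+e\le\reg_AM+\reg_BN+h$. As $\delta(a,b)\le|a|$, the regularity bound follows from \eqref{tor}. Taking $M=A$ and $N=k$ shows that $A\circ B$ is Koszul.
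\end{proofof}

\section{Dependence on the field}\label{char}

Theorem \ref{matrices} is proved in three steps. We encode an ideal in a semigroup, a module in an ideal, and a pair of matrices in a module.

\medskip
\noindent{\sf From ideals to semigroups:}
Let $I$ be a nonempty ideal of $\La$ (so $I+\La\subseteq I$) generated in rank $d\ge1$. Write $kI$ for its span in $k[\La]$. Let $\La_I\subseteq\La\times\NN^2$ be generated by
$$(\alpha,0,0),\qquad(\beta,2,0),\qquad(\beta,0,2),\qquad(\gamma,1,1),$$
where $\rk\alpha=1$, $\rk\beta=\rk\gamma=d$ and $\gamma\in I$. This semigroup is homogeneous, with $\rk(\la,i,j)=\rk\la-(d-1)(i+j)/2$. Its ring is a standard graded relative of the Rees-like algebras of McCullough and Peeva \cite{MP}.

\begin{Proposition}\label{ideal}
{\rm(a)} For $\la\in I$, the poset $I_{<\la}=\{\mu\in I\mid\mu<\la\}$ is a retract of the open interval of $\La_I$ below $(\la,1,1)$. This element has rank $\rk\la-d+1$.

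{\rm(b)} Let $A=k[\La]$ be Koszul. Then $k[\La_I]$ is Koszul if and only if $\reg_AkI=d$.
\end{Proposition}

\begin{proof}
(a) Apply Proposition \ref{retract} with $w(\mu,i,j)=i$. The elements of positive weight below $(\la,1,1)$ are the $(\mu,1,1)$ with $\mu\in I_{<\la}$.

(b) The bar resolution gives $\Tor_i^A(kI,k)_\la\cong\HH_{i-1}(I_{<\la};k)$ for $\la\in I$; see \cite{HRW,RS}. If $k[\La_I]$ is Koszul, then by (a) this vanishes for $\rk\la>i+d$. So $\reg_AkI=d$.

For the converse write $k[\La_I]=T\oplus E$, where $T$ is spanned by the elements $(\la,i,j)$ with $i,j$ even, and $E$ by those with $i,j$ odd. We have
$$(\gamma,1,1)+(\gamma',1,1)=(\gamma,2,0)+(\gamma',0,2).$$
Hence $T$ has the basis $(\la,2b,2c)$ with $\rk\la\ge d(b+c)$. Similarly, $E$ has the basis $(\la,2b+1,2c+1)$ with $\la\in I$ and $\rk\la\ge d(b+c+1)$. Let $B$ be the polynomial ring in three variables of weights $1,d,d$. Then
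$$T\cong A\circ B,\qquad E\cong\bigl(kI(d)\circ B\bigr)(-1).$$
If $\reg_AkI=d$, Theorem \ref{ring} shows that $T$ is Koszul and $\reg_TE\le1$. By Proposition \ref{known}(ii), $k[\La_I]$ is Koszul.
\end{proof}

\noindent{\sf From modules to ideals:}
We realize a module as the homology of a filtered complex, as is done in multiparameter persistence \cite{CZ}.

\begin{Lemma}\label{module}
Let $\Sigma$ be a homogeneous affine semigroup. Let $N$ be a $\Sigma$-graded $\ZZ[\Sigma]$-module that is free of finite rank over $\ZZ$, concentrated in ranks $2$ and $3$, and nonzero in rank $2$. One can compute an $m$ and an ideal $I\subseteq\La=\Sigma\times\NN^m$ generated in rank $4m$ such that, whenever $S=k[\Sigma]$ is Koszul,
$$\reg_{k[\La]}kI=4m\iff\reg_S(N\otimes k)=2.$$
\end{Lemma}

\begin{proof}
We construct simplicial complexes $K_\la$, increasing with $\la\in\Sigma$. For $\rk\la<2$ let $K_\la$ have no faces, not even the empty one. For $\rk\la=2$ take pairwise disjoint bouquets of circles with $H_1(K_\la;\ZZ)=N_\la$, using a point if $N_\la=0$.

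For $\rk\la=3$ take a new bouquet with first homology $N_\la$. Map to it each $K_\mu$ with $\mu<\la$ of rank $2$, so as to induce the multiplication $N_\mu\to N_\la$. Subdivide the $K_\mu$ so that all these finitely many maps can be taken simplicial. Let $K_\la$ be the simplicial mapping cylinder of the resulting map on $\bigsqcup_\mu K_\mu$.

Let $[m]$ be the set of all vertices used, and let $K_\la$ be the full simplex on $[m]$ for $\rk\la\ge4$. Then $\bigoplus_\la\HH_1(K_\la;k)\cong N\otimes k$ as $S$-modules, and all other reduced homology vanishes. Define the ideal
$$J=\bigl\{(\la,b)\in\Sigma\times\NN^m\bigm|\{i\mid b_i<4\}\in K_\la\bigr\}.$$

Write $k[\La]=S[z_1,\dots,z_m]$. Let $H_{q,b}$ be the $q$-th Koszul homology of $kJ$ with respect to $z_1,\dots,z_m$, in $z$-degree $b$. It is a $\Sigma$-graded $S$-module. In degree $(\la,b)$ the Koszul complex has as basis the sets $\tau\subseteq\operatorname{supp}b$ with $(\la,b-\mathbf1_\tau)\in J$. If some $b_i\notin\{0,4\}$, this condition does not depend on whether $i\in\tau$, so the complex is exact. If $b=4\cdot\mathbf1_\sigma$, the basis consists of the $\tau\subseteq\sigma$ with $\tau\cup([m]\setminus\sigma)\in K_\la$. There are three cases.
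\begin{itemize}
\item If $\sigma=[m]$, then $H_{2,b}=N\otimes k$ and the other $H_{q,b}$ vanish.
\item If $\emptyset\ne\sigma\ne[m]$, then all $H_{q,b}$ vanish in ranks $\ge4$.
\item If $\sigma=\emptyset$, only $H_{0,b}$ is nonzero. It is an ideal of $S$ containing $S_{\ge4}$.
\end{itemize}
In the last two cases $|b|\le4m-4$, and $\reg_SH_{q,b}\le4$ because $S$ is Koszul.

For each $b$ there is a spectral sequence
$$\Tor^S_p(H_{q,b},k)\Rightarrow\Tor^{k[\La]}_{p+q}(kJ,k)_b.$$
The last two cases contribute at most $4m$ to $\reg kJ$. In the first case the sequence degenerates. It contributes exactly $\reg_S(N\otimes k)+4m-2$ to the regularity, and nothing to $\Tor_0$. So $J$ is generated in ranks $\le4m$, and $\reg kJ\le4m$ if and only if $\reg_S(N\otimes k)=2$.

Let $I$ consist of the elements of $J$ of rank $\ge4m$. It is generated in rank $4m$. The quotient $kJ/kI$ lives in degrees $<4m$, so it has regularity $<4m$ over the Koszul ring $k[\La]$. Hence $\reg kI\le4m$ if and only if $\reg kJ\le4m$.
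\end{proof}

\noindent{\sf From matrices to modules:}
Let $\widetilde S$ be the tensor product of the second Veronese subrings of $k[a_0,a_1,a_2]$ and $k[b_0,b_1,b_2]$. It is Koszul, and is generated in degree $1$ by the six squares $a_i^2,b_i^2$ together with
$$x_i=a_0a_1a_2/a_i,\qquad y_i=b_0b_1b_2/b_i\qquad(i=0,1,2).$$
Put $S=\widetilde S/(q)$, where
$$q=x_1x_2-y_1y_2=a_0^2x_0-b_0^2y_0.$$
By Proposition \ref{known}(ii), $S$ is Koszul. The exponent vector $\omega=(2,1,1,-2,-1,-1)$ of $q$ is primitive, so $k[a,b]/(q)$ is the ring of the image of $\NN^6$ in the lattice $\ZZ^6/\ZZ\omega$. Its part of even degree in both $a$ and $b$ is $S$. Thus $S=k[\Sigma]$ for a homogeneous affine semigroup $\Sigma$ that does not depend on $k$.

\begin{proofof}{Theorem \ref{matrices}}
We define a $\Sigma$-graded module $N$. In rank $2$ it is $W_0\oplus W_1\oplus W_2$, and in rank $3$ it is $E_1\oplus E_2\oplus E_1'\oplus E_2'\oplus\ZZ\oplus\ZZ^{n-1}$. Here all $W_i,E_i,E_i'$ are copies of $\ZZ^n$. The nonzero multiplications are the following, for $i=1,2$:
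\begin{align*}
x_i&:W_0\xrightarrow{\ 1\ }E_i,&y_i&:W_i\xrightarrow{-1}E_i,\\
x_{3-i}&:W_i\xrightarrow{\ 1\ }E_i',&y_{3-i}&:W_0\xrightarrow{-M_i}E_i',\\
y_0&:W_0\to\ZZ\ \text{(first coordinate)},&x_0&:W_0\to\ZZ^{n-1}\ \text{(the others)}.
\end{align*}
Give $W_0$ the degree of $y_1y_2$ and $W_i$ the degree of $x_iy_{3-i}$. The two maps into $E_i$ then land in the same degree. So do the two maps into $E_i'$, because $x_1x_2=y_1y_2$ in $S$. Hence $N$ is $\Sigma$-graded. By Lemma \ref{module} and Proposition \ref{ideal}(b), whose constructions are effective, it remains to show that $\reg_S(N\otimes k)=2$ if and only if all products of $M_1,M_2$ have upper left entry nonzero in $k$.

The six squares form a regular sequence of linear forms in $\widetilde S$ and annihilate $N$. The quotient by them is
$$S'=k[x_0,x_1,x_2]/(x_0,x_1,x_2)^2\otimes k[y_0,y_1,y_2]/(y_0,y_1,y_2)^2.$$
By Proposition \ref{known}(iii), $N\otimes k$ has the same regularity over $S$, $\widetilde S$ and $S'$.

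The minimal resolution of $k$ over $S'$ is the tensor product of the resolutions over the two factors. Its $h$-th module is $S'\otimes V_h$, where $V_h$ has as basis the pairs $(u,v)$ of words in the $x_i$ and in the $y_i$, of total length $h$. The differential has two terms. One removes the last letter of $u$ and multiplies by it. The other does the same with the first letter of $v$, with sign $(-1)^{|u|}$. So the regularity is $2$ if and only if all the maps $N_2\otimes V_{h+1}\to N_3\otimes V_h$ are onto, where $N_2,N_3$ are the parts of $N$ of ranks $2$ and $3$.

Write $w(u,i,v)\in k^n$ for the component in $W_i\otimes(u,v)$. Rescaling it by $\varepsilon_{|u|}$, where $\varepsilon_0=1$ and $\varepsilon_{p+1}=(-1)^p\varepsilon_p$, removes the signs. Surjectivity then means that the following system, with $(u,v)$ running over the basis of $V_h$ and $i=1,2$, is solvable for arbitrary right sides:
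\begin{align}
w(ux_i,0,v)-w(u,i,y_iv)&=*,\label{e1}\\
w(ux_{3-i},i,v)-M_i\,w(u,0,y_{3-i}v)&=*,\label{e2}\\
\text{first coordinate of }w(u,0,y_0v)&=*,\label{e3}\\
\text{last $n-1$ coordinates of }w(ux_0,0,v)&=*.\label{e4}
\end{align}

For each equation \eqref{e1} or \eqref{e2}, draw an arrow from its first triple to its second. A triple has at most one outgoing arrow, determined by its middle entry and the last letter of its left word. Likewise it has at most one incoming arrow. Arrows shorten the left word, so the components are directed paths, and the system splits along them. A triple in \eqref{e3} has no incoming arrow, and a triple in \eqref{e4} has no outgoing arrow.

On one path, \eqref{e1} and \eqref{e2} leave the last unknown $w$ free and determine all the others. The first unknown equals $Mw$ plus a constant, where $M$ is the product of the matrices met along the path. If $M_{11}\ne0$ in $k$, we can satisfy whichever of \eqref{e3} and \eqref{e4} occur. If both occur, the condition $M_{11}\ne0$ is also necessary. Finally, every product $M$ arises on a path where both occur. It suffices to start at $(x_0u,0,y_0)$, where $u$ is a suitable concatenation of the words $x_2x_1$ and $x_1x_2$.
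\end{proofof}

\begin{proofof}{Corollary \ref{fields}}
(a) For the first condition take $n=1$ and let $M_1=M_2$ be the product of the given primes. Next let $\varphi\in\ZZ[x]$ have degree $e$ and $\varphi(0)=1$. Let $M_1=M_2$ be the matrix of $\psi(x)\mapsto\psi(x+1)$ in the basis $\varphi,x,\dots,x^e$ of the integer polynomials of degree $\le e$. The upper left entry of its $h$-th power is $\varphi(h)$. The choices $\varphi=x+1$ and $\varphi=x^2+1$ give the other two conditions.

(b) It is undecidable whether some product of two given square integer matrices has upper left entry zero \cite{HH,CHHN}. Now apply Theorem \ref{matrices}.

(c) Let $\De$ be a triangulation of the Poincar\'e homology $3$-sphere with vertex set $[m]$. Take $\La=\NN^m$ and $I=\{\la\mid\{i\mid\la_i=0\}\in\De\}$. This ideal is generated in rank $m-4$. Since $\De$ is Cohen-Macaulay over every field, its Alexander dual ideal $kI$ always has a linear resolution \cite{ER}. By Proposition \ref{ideal}(b), $\La_I$ is Cohen-Macaulay over every field. For $\la=(1,\dots,1)$, the poset $I_{<\la}$ is dual to the face poset of $\De$. By Proposition \ref{ideal}(a), the open interval below an element of rank $5$ retracts onto $\De$, and so is not simply connected.
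\end{proofof}

\section{Some open problems}\label{problems}

We close with three questions that our methods leave open.

\begin{enumerate}
\item[(1)] For general posets and $r\ge2$, Theorem \ref{main} gives only a sufficient condition.

\noindent{\sf Question:} Is there an analogue of Theorem \ref{exact} that describes the weights $g:Q\to\NN^r$ for which $P\circ Q$ is CM for every $P$ with an admissible multirank?
\smallskip

\item[(2)] Our constructions give no control over normality.

\noindent{\sf Question:} Does Corollary \ref{fields} remain true for normal affine semigroups?
\smallskip

\item[(3)] The set of primes $p$ for which $\mathbb F_p[\La]$ is not Koszul is recursively enumerable, since a failure is witnessed by a finite interval.

\noindent{\sf Question:} Does every recursively enumerable set of primes occur?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{An} Anick, D.: Diophantine equations, Hilbert series, and undecidable spaces. Ann. of Math. {\bf 122} (1985), 87--112.
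\bibitem{AHOT} Aoki, S.; Hibi, T.; Ohsugi, H.; Takemura, A.: Gr\"obner bases of nested configurations. arXiv:0801.0929.
\bibitem{Av} Avramov, L.: Infinite free resolutions. In: Six Lectures on Commutative Algebra. Progr. Math. 166, Birkh\"auser, 1998, pp. 1--118.
\bibitem{BF} Backelin, J.; Fr\"oberg, R.: Koszul algebras, Veronese subrings and rings with linear resolutions. Rev. Roumaine Math. Pures Appl. {\bf 30} (1985), 85--97.
\bibitem{Bj} Bj\"orner, A.: Topological methods. In: Handbook of Combinatorics. North-Holland, 1995, pp. 1819--1872.
\bibitem{BWW} Bj\"orner, A.; Wachs, M.; Welker, V.: Poset fiber theorems. Trans. Amer. Math. Soc. {\bf 357} (2005), 1877--1899.
\bibitem{BW} Bj\"orner, A.; Welker, V.: Segre and Rees products of posets, with ring-theoretic applications. J. Pure Appl. Algebra {\bf 198} (2005), 43--55; arXiv:math/0312516.
\bibitem{Bl} Blum, S.: Subalgebras of bigraded Koszul algebras. J. Algebra {\bf 242} (2001), 795--809.
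\bibitem{CZ} Carlsson, G.; Zomorodian, A.: The theory of multidimensional persistence. Discrete Comput. Geom. {\bf 42} (2009), 71--93.
\bibitem{CHHN} Cassaigne, J.; Halava, V.; Harju, T.; Nicolas, F.: Tighter undecidability bounds for matrix mortality, zero-in-the-corner problems, and more. arXiv:1404.0644.
\bibitem{CHTV} Conca, A.; Herzog, J.; Trung, N. V.; Valla, G.: Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces. Amer. J. Math. {\bf 119} (1997), 859--901.
\bibitem{DV} D'Al\`i, A.; Venturello, L.: Koszul Gorenstein algebras from Cohen-Macaulay simplicial complexes. Int. Math. Res. Not. (2023).
\bibitem{ER} Eagon, J.; Reiner, V.: Resolutions of Stanley-Reisner rings and Alexander duality. J. Pure Appl. Algebra {\bf 130} (1998), 265--275.
\bibitem{HH} Halava, V.; Hirvensalo, M.: Improved matrix pair undecidability results. Acta Inform. {\bf 44} (2007), 191--205.
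\bibitem{HW} Hersh, P.; Welker, V.: Gr\"obner basis degree bounds on $\Tor^{k[\La]}_\bullet(k,k)_\bullet$ and discrete Morse theory for posets. arXiv:math/0312505.
\bibitem{He} Herzog, J.: Algebra retracts and Poincar\'e-series. Manuscripta Math. {\bf 21} (1977), 307--314.
\bibitem{HRW} Herzog, J.; Reiner, V.; Welker, V.: The Koszul property in affine semigroup rings. Pacific J. Math. {\bf 186} (1998), 39--65.
\bibitem{LS} Li, Y.; Sundaram, S.: Segre powers of posets preserve EL-shellability. arXiv:2512.10297.
\bibitem{MP} McCullough, J.; Peeva, I.: Counterexamples to the Eisenbud-Goto regularity conjecture. J. Amer. Math. Soc. {\bf 31} (2018), 473--496.
\bibitem{OHH} Ohsugi, H.; Herzog, J.; Hibi, T.: Combinatorial pure subrings. Osaka J. Math. {\bf 37} (2000), 745--757.
\bibitem{PRS} Peeva, I.; Reiner, V.; Sturmfels, B.: How to shell a monoid. Math. Ann. {\bf 310} (1998), 379--393.
\bibitem{PP} Polishchuk, A.; Positselski, L.: Quadratic Algebras. University Lecture Series 37, Amer. Math. Soc., 2005.
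\bibitem{Q} Quillen, D.: Homotopy properties of the poset of nontrivial $p$-subgroups of a group. Advances Math. {\bf 28} (1978), 101--128.
\bibitem{RS} Reiner, V.; Stamate, D.: Koszul incidence algebras, affine semigroups, and Stanley-Reisner ideals. arXiv:0904.1683.
\bibitem{Ro} Roos, J.-E.: Commutative non-Koszul algebras having a linear resolution of arbitrarily high order. C. R. Acad. Sci. Paris, S\'er. I {\bf 316} (1993), 1123--1128.
\bibitem{Sh} Shibuta, T.: Gr\"obner bases of contraction ideals. arXiv:1010.5768.
\bibitem{Su} Sullivant, S.: Toric fiber products. J. Algebra {\bf 316} (2007), 560--577.
\bibitem{WZZ} Welker, V.; Ziegler, G. M.; \v Zivaljevi\'c, R.: Homotopy colimits -- comparison lemmas for combinatorial applications. J. Reine Angew. Math. {\bf 509} (1999), 117--149.
\end{thebibliography}

\end{document}
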